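\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\HD}{\mathcal D}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calS}{\mathcal S}
\newcommand{\calN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\up}{\mathrm{up}}
\newcommand{\tent}{\mathrm{tent}}

\begin{document}

\title[Differentiation on arbitrary $Q_K$-spaces]{On the holomorphic differential operator $\frac{d}{dz}:Q_K\to L^q(\mu)$ for an arbitrary weight $K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the boundedness and compactness of
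$$
\frac{d}{dz}:Q_K\longrightarrow L^q(\mu),\qquad 0<q<\infty,
$$
for every non-decreasing weight $K$ and every positive Borel measure $\mu$. This removes all four hypotheses on $K$ from a theorem of Hu, Luo, Xiao and Zhou. For $q\ge2$ the criterion is a linear summability condition over sparse families of arcs. For $q<2$, boundedness implies compactness. The criteria use a M\"obius-invariant gauge, and we determine exactly when the earlier dyadic gauge can be used in its place. As applications, we decide when $Q_{K_1}\subseteq Q_{K_2}$, and we estimate the essential norms of composition and Volterra-type operators between any two $Q_K$-spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

The \emph{aim} of this paper is to decide, with no regularity assumption on $K$, when the operator
\begin{equation}\label{op}
\frac{d}{dz}:Q_K\longrightarrow L^q(\mu),\qquad 0<q<\infty,
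\end{equation}
is bounded or compact. Here $\mu$ is a positive Borel measure on the unit disc $\D$. Hu and Zhou \cite{HZ} treated $\calQ_p$-spaces with $q=2$ by means of a dyadic gauge. Hu, Luo, Xiao and Zhou \cite{HLXZ} extended this to all $q$ and to weights $K$ satisfying four conditions. Removing these conditions allows us to
\begin{enumerate}
\item[$\bullet$] characterize the inclusion $Q_{K_1}\subseteq Q_{K_2}$ for arbitrary weights (Corollary~\ref{cincl});
\item[$\bullet$] characterize the bounded and the compact composition and Volterra-type operators between arbitrary $Q_K$-spaces (Corollary~\ref{cop}).
\end{enumerate}

Let us fix the definitions; see \cite{EW,EWX,WZ} for background. A \emph{weight} is a non-decreasing, right-continuous function $K:[0,\infty)\to[0,\infty)$ which is not identically zero on $(0,1)$. Only its values on $(0,1)$ affect the space, so we always normalize
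$$
K(t)=1,\qquad t\ge1.
$$
Let $dA$ be normalized area measure, let $\varphi_a(z)=(a-z)/(1-\bar az)$, and put
$$
\sigma(a,z):=1-|\varphi_a(z)|^2=\frac{(1-|a|^2)(1-|z|^2)}{|1-\bar az|^2}.
$$
For a positive measure $\tau$ on $\D$, define
$$
U^\tau(a):=\int_\D K(\sigma(a,z))\,d\tau(z),\qquad \|\tau\|_K:=\sup_{a\in\D}U^\tau(a).
$$
Then $Q_K$ is the Banach space of holomorphic functions on $\D$ with finite norm
$$
\|f\|_{Q_K}:=|f(0)|+\|f\|_{Q_K,*},\qquad \|f\|_{Q_K,*}^2:=\bigl\||f'|^2dA\bigr\|_K.
$$
The $q$-th power of the norm of \eqref{op} is
$$
\calN_q(\mu):=\sup\Bigl\{\int_\D|f'|^q\,d\mu:\ \|f\|_{Q_K,*}\le1\Bigr\}.
$$

Fix a dyadic system $\HD=\bigcup_{n\ge0}\HD_n$ on $\T=\partial\D$. Thus the $\HD_n$ are nested partitions of $\T$ into arcs of normalized length $2^{-n}$. For $I\in\HD$ with midpoint $\zeta_I$, set
$$
\begin{cases}
Q_I^{\up}:=\{r\zeta:\ \zeta\in I,\ 1-|I|\le r<1-|I|/2\};\\
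z_I:=\bigl(1-\tfrac34|I|\bigr)\zeta_I;\\
m_I:=\mu(Q_I^{\up})/|I|^q.
\end{cases}
$$

We call $K$ \emph{regular} if it has the following three properties.
\begin{enumerate}
\item[(P)] \emph{Positivity.} $K(0)=0<K(t)$ for $t>0$.
\item[(D)] \emph{Doubling.} $K(2t)\le CK(t)$ for $0<t\le1/2$.
\item[(S)] \emph{Size.} $\int_0^1\varphi_K(s)\,ds/s<\infty$, where $\varphi_K(s):=\sup_{0<t\le1}K(st)/K(t)$.
\end{enumerate}
For normalized weights, these are equivalent to conditions (a)--(d) of \cite{HLXZ}. For a nonnegative sequence $x=\{x_I\}_{I\in\HD}$ and $s>0$, let
$$
\|x\|_{K,\tent}:=\sup_{J\in\HD}\sum_{I\subseteq J}K\Bigl(\frac{|I|}{|J|}\Bigr)x_I,\qquad
B_s(m):=\sup\Bigl\{\sum_Im_Ix_I^s:\ \|x\|_{K,\tent}\le1\Bigr\}.
$$
After the substitution $d_I=K(|I|)x_I$, \cite[Theorem~1.1(i)]{HLXZ} says that, for regular $K$ and $d\mu=W\,dA$ with $W\ge0$ locally integrable,
\begin{equation}\label{old}
\calN_q(\mu)<\infty\iff B_{q/2}(m)<\infty\ \text{for some dyadic system}.
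\end{equation}

As we shall see, \eqref{old} is false for general $K$. To obtain the right gauge, identify $x$ with the measure $\sum_Ix_I\delta_{z_I}$ and define
$$
G_s(m):=\sup\Bigl\{\sum_Im_Ix_I^s:\ x_I\ge0,\ \|x\|_K\le1\Bigr\}.
$$
A family $\calS\subseteq\HD$ is called \emph{$K$-sparse} if
$$
\sum_{I\in\calS}K\bigl(1-|\varphi_a(z_I)|^2\bigr)\le2\qquad\text{for all }a\in\D.
$$
Our main result reads as follows.

\begin{thm}\label{t1}
Let $K$ be any weight, let $\mu$ be any positive Borel measure on $\D$, and let $0<q<\infty$.
\begin{itemize}
\item[(i)] We have $\calN_q(\mu)\simeq G_{q/2}(m)$.
\item[(ii)] If $q\ge2$, then
$$
\calN_q(\mu)\simeq\sup_{\calS\ K\text{-sparse}}\ \sum_{I\in\calS}\frac{\mu(Q_I^{\up})}{|I|^q}
\simeq\min_\nu\ \sup_{I\in\HD}\frac{m_I}{U^\nu(z_I)}.
$$
\item[(iii)] If $q<2$, then
$$
\calN_q(\mu)\simeq\min_\nu\Biggl(\sum_{I\in\HD}\frac{m_I^{2/(2-q)}}{U^\nu(z_I)^{q/(2-q)}}\Biggr)^{(2-q)/2}.
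$$
\end{itemize}
The minima are over probability measures $\nu$ on $\D$, with the convention $0/0=0$. The constants depend only on $q$ and on a lower bound for $\int_0^1K(t)\,dt$.
\end{thm}

Write $\mu_n$ for the restriction of $\mu$ to $\{|z|\ge1-2^{-n}\}$, and $\|\cdot\|_e$ for the distance to the compact operators.

\begin{thm}\label{t2}
Let $K$ be any weight, and suppose that \eqref{op} is bounded.
\begin{itemize}
\item[(i)] If $q<2$, then \eqref{op} is compact.
\item[(ii)] If $q\ge2$, then
$$
\Bigl\|\frac d{dz}\Bigr\|_e^q\simeq\lim_{n\to\infty}\calN_q(\mu_n)\simeq\lim_{n\to\infty}\ \sup_{\calS\ K\text{-sparse}}\ \sum_{I\in\calS,\ |I|\le2^{-n}}m_I.
$$
In particular, \eqref{op} is compact exactly when the last limit is zero.
\end{itemize}
\end{thm}

\begin{rem}
\begin{enumerate}
\item By Theorem~\ref{t1}(ii), the whole range $q\ge2$ reduces to one exponent:
$$
\calN_q(\mu)\simeq\calN_2\bigl((1-|z|)^{2-q}\mu\bigr).
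$$
For $K\equiv1$, which gives the Dirichlet space, we have $U^\nu\equiv1$. The theorem then becomes Luecking's description of the embeddings $A^2\to L^q(\mu)$; see \cite{L}.

\item The closest work after \cite{HLXZ} is the following. Sun and Liu \cite{SL} study the spaces $F(p,q,s)$, which include the case of power weights. They evaluate the tent gauge by a covering integral or a recursion, and they obtain essential norms and automatic compactness. Cao, Jiang and Li treat Borel measures for $\calQ_p$ with $q=2$ in \cite{CJL2}. In \cite{CJL1} they give primal and dual capacities for $\mathrm{id}:Q_K\to L^2(\mu)$ with $K$ regular. We claim no improvement on \cite{SL} for power weights. For other weights, even regular ones, the reduction in (1) and Theorem~\ref{t2}(i) appear to be new.

\item Our criteria are still variational, and we do not obtain a closed formula for general $K$. Proposition~\ref{univ} shows the obstacle: for a single regular weight, the norm of \eqref{op} encodes every finite fractional packing problem.
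\end{enumerate}
\end{rem}

The next theorem gives the exact scope of the tent gauge. By Remark~\ref{rincl}, its hypotheses (P) and (D) exclude no space other than the Dirichlet space.

\begin{thm}\label{t3}
Let $K$ satisfy {\rm(P)} and {\rm(D)}, and fix $0<q<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] The equivalence \eqref{old} holds for every locally integrable $W\ge0$.
\item[(ii)] $Q_K=Q_{K_0}$ for some regular weight $K_0$.
\end{itemize}
In particular, \eqref{old} fails for $K(t)=(\log(e/t))^{-\beta}$, for all $\beta>0$ and all $q$.
\end{thm}

\subsection{Application I: Inclusions between $Q_K$-spaces}

\begin{cor}\label{cincl}
Let $K_1$ and $K_2$ be any weights. Then $Q_{K_1}\subseteq Q_{K_2}$ if and only if there are numbers $c_j\ge0$ with $\sum_jc_j<\infty$ and
\begin{equation}\label{incl}
K_2(t)\le\sum_{j=0}^\infty c_j2^{-j}K_1(2^jt),\qquad0<t\le1.
\end{equation}
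\end{cor}

We know of no earlier criterion for an arbitrary pair of weights. The choice $K_1(t)=\min\{t^2,1\}$ recovers the theorem of Ess\'en and Wulan \cite{EW} that $Q_K$ is the Bloch space exactly when $\int_0^1K(t)t^{-2}\,dt<\infty$.

\begin{rem}\label{rincl}
If $K(0)>0$, then $Q_K$ is the Dirichlet space. If $K(0)=0$, then the weight $\frac34\sum_{j\ge0}4^{-j}K(2^jt)$ satisfies (P) and (D), and by \eqref{incl} it defines the same space as $K$.

Condition (S), however, does exclude spaces. A regular $K_0$ has $\varphi_{K_0}(s)<1$ for some $s\in(0,1)$, so $K_0(t)=O(t^\varepsilon)$ for some $\varepsilon\in(0,1]$. If $Q_K=Q_{K_0}$, then \eqref{incl} forces $K(t)=O(t^\varepsilon)$. Hence the logarithmic weights in Theorem~\ref{t3} violate condition (ii) there.
\end{rem}

\subsection{Application II: Composition and Volterra-type operators}

For a holomorphic function $g$ on $\D$ and a holomorphic self-map $\varphi$ of $\D$, let
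$$
T_{g,\varphi}f(z):=\int_0^zg(\zeta)f'(\varphi(\zeta))\,d\zeta.
$$
For $\varphi(z)=z$ this is the Volterra-type operator $I_g$. For $g=\varphi'$ it differs from the composition operator $C_\varphi$ by an operator of rank one.

\begin{cor}\label{cop}
Let $K_1$ and $K_2$ be any weights, and put
$$
m_I(a):=\frac1{|I|^2}\int_{\varphi^{-1}(Q_I^{\up})}|g(z)|^2K_2(\sigma(a,z))\,dA(z).
$$
With $\calS$ ranging over the $K_1$-sparse families, the operator $T_{g,\varphi}:Q_{K_1}\to Q_{K_2}$ satisfies
$$
\|T_{g,\varphi}\|^2\simeq\sup_{a\in\D}\sup_{\calS}\sum_{I\in\calS}m_I(a).
$$
If it is bounded, then
$$
\|T_{g,\varphi}\|_e^2\simeq\lim_{n\to\infty}\sup_{a\in\D}\sup_{\calS}\sum_{I\in\calS,\ |I|\le2^{-n}}m_I(a).
$$
\end{cor}

\begin{proof}
Let $\mu^a$ be the image of $|g|^2K_2(\sigma(a,\cdot))\,dA$ under $\varphi$. Then
$$
\|T_{g,\varphi}f\|_{Q_{K_2}}^2=\sup_{a\in\D}\int_\D|f'|^2\,d\mu^a.
$$
Apply Theorem~\ref{t1}(ii) and Lemma~\ref{less} below.
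\end{proof}

Theorems~\ref{t1} and~\ref{t2} are proved in Sections~\ref{s2} and~\ref{s3}, Corollary~\ref{cincl} in Section~\ref{s4}, and Theorem~\ref{t3} in Section~\ref{s5}. Section~\ref{s6} contains Proposition~\ref{univ}.

\section{Proof of Theorem~\ref{t1}: Boundedness}\label{s2}

If some $m_I$ is infinite, then so is every quantity in the theorem. We therefore assume that all $m_I$ are finite. Since $K(1)=1$, each $x_I$ is at most $\|x\|_K$ and at most $\|x\|_{K,\tent}$. By monotone convergence, the gauges may be computed with finitely supported sequences.

Let $R_I$ be the Euclidean $|I|/4$-neighborhood of $Q_I^{\up}$. These sets lie in $\D$ and have bounded overlap. For $w\in R_I$ we have $|w-z_I|\lesssim|I|$ and
\begin{equation}\label{geo}
1-|w|^2\simeq|I|,\qquad|1-\bar bw|\simeq|1-\bar bz_I|\quad(b\in\D).
\end{equation}

\subsection{An averaging lemma}

Let $d\lambda=(1-|z|^2)^{-2}dA$ be the invariant measure, and put
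$$
P(b,z):=\tfrac12\sigma(b,z)^{3/2},\qquad P\tau(b):=\int_\D P(b,z)\,d\tau(z).
$$
By invariance, $\int_\D P(a,b)\,d\lambda(b)=\frac12\int_0^1u^{-1/2}\,du=1$ for every $a$. Define
$$
\widetilde U^\tau(a):=\int_\D K(\sigma(a,b))\,P\tau(b)\,d\lambda(b).
$$
The next lemma replaces all regularity assumptions on $K$. It rests on the classical fact that invariant kernels on the disc commute.

\begin{lem}\label{lav}
For every positive measure $\tau$, every $a\in\D$ and every $C\ge1$,
$$
\int_\D K(C\sigma(a,z))\,d\tau(z)\lesssim_C\widetilde U^\tau(a)\le\|\tau\|_K.
$$
\end{lem}

\begin{proof}
We have $\widetilde U^\tau(a)=\int k(a,z)\,d\tau(z)$, where
$$
k(a,z):=\int_\D K(\sigma(a,b))P(b,z)\,d\lambda(b).
$$
The kernel $k$ is unchanged when the same automorphism is applied to both variables. The automorphism $\varphi_a\circ\varphi_{\varphi_a(z)}\circ\varphi_a$ exchanges $a$ and $z$, so $k(a,z)=k(z,a)$. Therefore
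$$
\widetilde U^\tau(a)=\int_\D P(a,b)\,U^\tau(b)\,d\lambda(b)\le\|\tau\|_K.
$$

For the first inequality it suffices, by invariance, to prove $K(Ct)\lesssim_Ck(0,z)$ with $t=1-|z|^2$. If $Ct\le1/4$, consider
$$
\{b:\ Ct\le1-|b|^2\le2Ct,\ |\arg b-\arg z|\le t\}.
$$
This set has $\lambda$-measure $1/(2\pi C)$. On it, $P(b,z)\gtrsim_C1$ and $K(1-|b|^2)\ge K(Ct)$, which gives the claim. If $Ct>1/4$, then $P(b,z)\gtrsim_C(1-|b|^2)^{3/2}$ for all $b$. Hence $k(0,z)\gtrsim_C\int_0^1K(u)\,du$, while $K(Ct)\le1$.
\end{proof}

Since $|I|/|J|\lesssim\sigma(z_J,z_I)$ for $I\subseteq J$, the lemma gives
\begin{equation}\label{tentle}
\|x\|_{K,\tent}\lesssim\|x\|_K.
\end{equation}

\subsection{Proof of Theorem~\ref{t1}(i): Sufficiency}

Let $f\in Q_K$, and set
$$
d\tau=|f'|^2dA,\qquad x_I=|I|^2\sup_{Q_I^{\up}}|f'|^2.
$$
The sub-mean value inequality gives $x_I\lesssim\tau(R_I)$. By \eqref{geo} and bounded overlap, $Px\lesssim P\tau$ pointwise. Lemma~\ref{lav} now yields
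\begin{equation}\label{sample}
U^x(a)\lesssim\widetilde U^x(a)\lesssim\widetilde U^\tau(a)\le\|f\|_{Q_K,*}^2,\qquad a\in\D.
\end{equation}
Consequently,
$$
\int_\D|f'|^q\,d\mu\le\sum_Im_Ix_I^{q/2}\lesssim G_{q/2}(m)\,\|f\|_{Q_K,*}^q.
$$
Taking $a=z_I$ in \eqref{sample} also gives the familiar estimate
\begin{equation}\label{bloch}
(1-|z|^2)|f'(z)|\lesssim\|f\|_{Q_K,*}.
\end{equation}

\subsection{Proof of Theorem~\ref{t1}(i): Necessity}

For a finitely supported complex sequence $c$, define $F_c$ by
$$
F_c(0)=0,\qquad F_c'(z)=\sum_I\frac{c_I|I|^2}{(1-\bar z_Iz)^3}.
$$

\begin{lem}\label{lsyn}
If $x_I=|c_I|^2$, then $\|F_c\|_{Q_K}^2\lesssim\|x\|_K$.
\end{lem}

\begin{proof}
By \eqref{geo} and the Forelli--Rudin estimate \cite[Lemma~3.10]{Z},
$$
\sum_I\frac{|I|^{5/2}}{|1-\bar z_Iz|^3}\lesssim\int_\D\frac{(1-|w|^2)^{1/2}}{|1-\bar wz|^3}\,dA(w)\lesssim(1-|z|^2)^{-1/2}.
$$
The Cauchy--Schwarz inequality therefore gives
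$$
(1-|z|^2)^2|F_c'(z)|^2\lesssim\sum_Ix_I\frac{|I|^{3/2}(1-|z|^2)^{3/2}}{|1-\bar z_Iz|^3}\simeq Px(z).
$$
Integrating against $K(\sigma(a,z))\,d\lambda(z)$ and using Lemma~\ref{lav}, we get
\[
\int_\D|F_c'(z)|^2K(\sigma(a,z))\,dA(z)\lesssim\widetilde U^x(a)\le\|x\|_K.\qedhere
\]
\end{proof}

We now randomize, following Luecking \cite{L} and \cite{HZ,HLXZ}. Let $x$ be finitely supported with $\|x\|_K\le1$, and let $c_I=\varepsilon_I\sqrt{x_I}$ with independent random signs $\varepsilon_I$. For $z\in Q_J^{\up}$, Khinchine's inequality gives
$$
\mathbb E|F_c'(z)|^q\simeq\Bigl(\sum_I\frac{x_I|I|^4}{|1-\bar z_Iz|^6}\Bigr)^{q/2}\gtrsim\frac{x_J^{q/2}}{|J|^q}.
$$
After integration in $\mu$, we find a choice of signs for which
\begin{equation}\label{test}
\|F_c\|_{Q_K}\lesssim1,\qquad\int_\D|F_c'|^q\,d\mu\gtrsim\sum_Jm_Jx_J^{q/2}.
\end{equation}
Thus $G_{q/2}(m)\lesssim\calN_q(\mu)$, and (i) is proved.

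\subsection{Proof of Theorem~\ref{t1}(iii): Potentials}

Part (iii) follows from (i) and the case $s=q/2$ of the next lemma. Its proof is the usual minimax argument behind factorization theorems of Pietsch and Maurey type.

\begin{lem}\label{ldual}
Let $0<s\le1$ and $r=1/(1-s)\in(1,\infty]$. Then
$$
G_s(m)=\min_\nu\bigl\|\{m_I/U^\nu(z_I)^s\}_{I\in\HD}\bigr\|_{\ell^r},
$$
where $\nu$ ranges over the probability measures on $\D$.
\end{lem}

\begin{proof}
We have $\sum_Ix_IU^\nu(z_I)=\int U^x\,d\nu\le\|x\|_K$. So H\"older's inequality gives ``$\le$''.

Conversely, suppose that $G:=G_s(m)<\infty$. We use Fan's minimax theorem \cite{F}: if $X$ is compact and convex, $Y$ is convex, and $\Psi:X\times Y\to\mathbb R$ is concave and upper semicontinuous in the first variable and convex in the second, then $\max_X\inf_Y\Psi=\inf_Y\max_X\Psi$.

Let $X$ be the set of probability measures on $\overline\D$ with the weak-$*$ topology, and put $\sigma(a,z)=0$ for $a\in\T$. Since $K$ is non-decreasing and right-continuous, $a\mapsto K(\sigma(a,z_I))$ is upper semicontinuous on $\overline\D$. Hence $\nu\mapsto U^\nu(z_I)$ is upper semicontinuous on $X$. Let $Y$ be the cone of finitely supported nonnegative sequences, and set
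$$
\Psi(\nu,x):=G^{1/s}\sum_Ix_IU^\nu(z_I)-\Bigl(\sum_Im_Ix_I^s\Bigr)^{1/s}.
$$
This is affine in $\nu$, and it is convex in $x$ because $s\le1$. Testing with point masses shows that $\max_\nu\Psi(\nu,x)\ge0$ for each $x$. So there is one $\nu$ such that, with $u_I=U^\nu(z_I)$,
\begin{equation}\label{fact}
\sum_Im_Ix_I^s\le G\Bigl(\sum_Ix_Iu_I\Bigr)^s,\qquad x\in Y.
\end{equation}
Moving the mass $\nu(\T)$ to the origin decreases no $u_I$. We may thus assume that $\nu(\D)=1$.

Unit sequences in \eqref{fact} give $m_I\le Gu_I^s$. This settles the case $s=1$, and it shows that $u_I>0$ whenever $m_I>0$. If $s<1$, take $x_I=(m_I/u_I)^r$ on a finite set of such $I$, and $x_I=0$ elsewhere. Both sums in \eqref{fact} then equal $\Sigma:=\sum(m_I/u_I^s)^r$, taken over that set. Hence $\Sigma^{1/r}\le G$, and we let the finite set increase.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}(ii): Sparse families}

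The task is to round a sequence to a family of arcs while controlling its potential at all points at once. We sample at random and then discard crowded arcs. Ene, Har-Peled and Raichel \cite{EHR} used this scheme to pack points into discs with capacities. In our setting a short direct argument works, thanks to the inequality
\begin{equation}\label{tri}
|1-\bar uw|\le|1-\bar uv|+|v-w|\le|1-\bar uv|+|1-\bar vw|,\qquad u,v,w\in\D.
\end{equation}
Write $x(\mathcal B)=\sum_{J\in\mathcal B}x_J$.

\begin{lem}\label{lround}
Let $x$ be finitely supported, with $0\le x_I\le1$. There is a random subfamily $\calS$ of its support such that $\mathbb P(I\in\calS)\ge x_I/18$ for all $I$, and such that every outcome satisfies
\begin{equation}\label{count}
\#\{J\in\calS:\sigma(a,z_J)\ge t\}\le1+x\bigl(\{J:9\sigma(a,z_J)\ge t\}\bigr),\qquad a\in\D,\ t\ge0.
\end{equation}
\end{lem}

\begin{proof}
Put $\rho_J=(1-|z_J|^2)^{1/2}$, which increases with $|J|$. For $I\in\HD$ and $\ell>0$, let
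$$
\mathcal B_I(\ell):=\bigl\{J\in\HD\setminus\{I\}:\ |J|\ge|I|,\ |1-\bar z_Iz_J|\le\ell\rho_J\bigr\}.
$$
For fixed $I$, these families form a finite chain under inclusion.

Form a random family $\mathcal R$ by including each $J$ independently with probability $x_J/9$. Call $I$ \emph{crowded} if
$$
\#\bigl(\mathcal R\cap\mathcal B_I(\ell)\bigr)>x\bigl(\mathcal B_I(\ell)\bigr)\qquad\text{for some }\ell>0.
$$
Let $\calS$ consist of the members of $\mathcal R$ which are not crowded.

For an integer $n\ge1$, let $\mathcal B^n$ be the largest member of the chain with $x(\mathcal B^n)<n$. If $I$ is crowded, then $\#(\mathcal R\cap\mathcal B^n)\ge n$ for some $n\ge1$. A union bound over $n$-element subsets gives
$$
\mathbb P(I\text{ is crowded})\le\sum_{n\ge1}\frac{(n/9)^n}{n!}\le\sum_{n\ge1}\Bigl(\frac e9\Bigr)^n\le\frac12.
$$
This event is independent of $\{I\in\mathcal R\}$. Hence $\mathbb P(I\in\calS)\ge x_I/18$.

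Now fix $a\in\D$ and $t>0$, and put $\ell=((1-|a|^2)/t)^{1/2}$. The condition $\sigma(a,z_J)\ge t$ means that $|1-\bar az_J|\le\ell\rho_J$. We may assume that some arc of $\calS$ satisfies it; let $I$ be a shortest one. By \eqref{tri}, every other such arc $J$ of $\calS$ satisfies
$$
|1-\bar z_Iz_J|\le\ell\rho_I+\ell\rho_J\le2\ell\rho_J,
$$
and so lies in $\mathcal R\cap\mathcal B_I(2\ell)$. Since $I$ is not crowded, the left side of \eqref{count} is at most $1+x(\mathcal B_I(2\ell))$. On the other hand, every $J\in\mathcal B_I(2\ell)$ satisfies
$$
|1-\bar az_J|\le\ell\rho_I+2\ell\rho_J\le3\ell\rho_J,
$$
that is, $9\sigma(a,z_J)\ge t$. This proves \eqref{count} for $t>0$. The case $t=0$ follows by letting $t\to0$.
\end{proof}

There is a probability measure $\gamma$ on $[0,1]$ with $K(u)=\gamma([0,u])$ for all $u\ge0$. Integrate \eqref{count} against $d\gamma(t)$ and apply Lemma~\ref{lav}. This gives a constant $C_0\ge1$ such that
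$$
\sum_{J\in\calS}K(\sigma(a,z_J))\le1+\sum_Jx_JK(9\sigma(a,z_J))\le1+C_0\|x\|_K.
$$
Given a finitely supported $x$ with $\|x\|_K\le1$, we apply this to $x/C_0$. The resulting family is always $K$-sparse, and
$$
\mathbb E\sum_{I\in\calS}m_I\ge\frac1{18C_0}\sum_Im_Ix_I.
$$
Let $\Lambda(m)$ denote the supremum of $\sum_{I\in\calS}m_I$ over all $K$-sparse families. For $s\ge1$ we obtain
\begin{equation}\label{chain}
2^{-s}\Lambda(m)\le G_s(m)\le G_1(m)\le18C_0\Lambda(m).
\end{equation}
The first inequality comes from $x=\frac12\one_{\calS}$, and the second from $x_I\le1$. Part (ii) follows from (i), \eqref{chain} and Lemma~\ref{ldual} with $s=1$. \qed

\section{Proof of Theorem~\ref{t2}: Compactness}\label{s3}

We work with a family of measures, so as to cover Corollary~\ref{cop} as well.

\begin{lem}\label{less}
Let $Y$ be a quasi-Banach space and let $T:Q_K\to Y$ be a bounded linear operator. Suppose that, for some positive measures $\mu^\alpha$,
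$$
\|Tf\|_Y^q=\sup_\alpha\int_\D|f'|^q\,d\mu^\alpha,\qquad f\in Q_K.
$$
Put $L=\lim_n\sup_\alpha\calN_q(\mu_n^\alpha)$. Then $\|T\|_e^q\le2^qL$. If $Y$ is a Banach space, then also $L\lesssim\|T\|_e^q$.
\end{lem}

\begin{proof}
Testing with $f(z)=z$ gives $M:=\sup_\alpha\mu^\alpha(\D)<\infty$. Let $V_kf$ be the $k$-th Fej\'er mean of the Taylor series of $f$. It is an average of rotations of $f$, so $\|V_kf\|_{Q_K,*}\le\|f\|_{Q_K,*}$. For $\|f\|_{Q_K}\le1$ we thus have
$$
\|T(f-V_kf)\|_Y^q\le M\sup_{|z|\le1-2^{-n}}|(f-V_kf)'(z)|^q+2^q\sup_\alpha\calN_q(\mu_n^\alpha).
$$
By \eqref{bloch} and Cauchy's estimates, the first term tends to zero as $k\to\infty$, uniformly in $f$. Since $TV_k$ has finite rank, the upper bound follows.

For the lower bound, assume $L>0$. The measure $\mu^\alpha_n$ gives no mass to $Q_I^{\up}$ when $|I|>2^{-n}$. By Theorem~\ref{t1}(i), we can therefore choose inductively indices $\alpha_j$ and sequences $x^{(j)}$, with finite and pairwise disjoint supports, such that
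$$
\|x^{(j)}\|_K\le1,\qquad\sum_I\frac{\mu^{\alpha_j}(Q_I^{\up})}{|I|^q}\bigl(x_I^{(j)}\bigr)^{q/2}\gtrsim L.
$$
Let $f_j$ be the function which \eqref{test} provides for $x^{(j)}$ and $\mu^{\alpha_j}$. Then $\|Tf_j\|_Y^q\gtrsim L$. Because the supports are disjoint, Lemma~\ref{lsyn} gives, for finite sums,
$$
\Bigl\|\sum_j\beta_jf_j\Bigr\|_{Q_K}^2\lesssim\Bigl\|\sum_j|\beta_j|^2x^{(j)}\Bigr\|_K\le\sum_j|\beta_j|^2.
$$
So $\{f_j\}$ is the image of the unit vector basis of $\ell^2$ under a bounded operator, and hence it is weakly null. Every compact $A:Q_K\to Y$ thus satisfies $\|Af_j\|_Y\to0$. It follows that
\[
\|T-A\|^q\gtrsim\limsup_j\|Tf_j\|_Y^q\gtrsim L.\qedhere
\]
\end{proof}

Theorem~\ref{t2}(ii) follows from Lemma~\ref{less} and Theorem~\ref{t1}(ii). If $q<2$, choose $\nu$ for which the series in Theorem~\ref{t1}(iii) converges. With the same $\nu$, the series for $\mu_n$ is a tail of that series. Hence $\calN_q(\mu_n)\to0$, and Lemma~\ref{less} gives Theorem~\ref{t2}(i). \qed

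\section{Proof of Corollary~\ref{cincl}}\label{s4}

We first evaluate both linear gauges on sequences that depend only on the generation.

\begin{lem}\label{lrad}
Let $K$ be any weight, and suppose that $m_I=H_n\ge0$ for all $I\in\HD_n$ and $n\ge0$. Then
$$
G_1(m)\simeq B_1(m)\simeq[H]:=\inf\Bigl\{\sum_{j\ge0}c_j:\ c_j\ge0,\ H_n\le\sum_{j\ge0}c_j2^{-j}K(2^{j-n})\text{ for all }n\Bigr\}.
$$
\end{lem}

\begin{proof}
By \eqref{tentle}, $G_1(m)\lesssim B_1(m)$. For every $j\ge0$,
\begin{equation}\label{dil}
\sum_IK(2^j|I|)x_I\le\sum_{|I|>2^{-j}}x_I+\sum_{J\in\HD_j}\sum_{I\subseteq J}K\Bigl(\frac{|I|}{|J|}\Bigr)x_I\le2^{j+1}\|x\|_{K,\tent}.
\end{equation}
Hence $B_1(m)\le2[H]$.

It remains to prove $[H]\lesssim G_1(m)$, and we may assume that $G_1(m)<\infty$. Lemma~\ref{ldual} gives a probability measure $\nu$ with $m_I\le G_1(m)U^\nu(z_I)$ for all $I$. Averaging over a generation, we get
\begin{equation}\label{avg}
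H_n\le G_1(m)\int_\D2^{-n}\sum_{I\in\HD_n}K(\sigma(a,z_I))\,d\nu(a).
\end{equation}
Fix $a$, and let $k\ge0$ satisfy $2^{-k-1}<1-|a|\le2^{-k}$. To $I\in\HD_n$ assign the largest $i\in\{0,\dots,k\}$ with $|1-\bar az_I|\le2^{1-i}$. Then $|1-\bar az_I|>2^{-i-1}$, so
$$
\sigma(a,z_I)\le2^{j(i)-n},\qquad j(i):=\max\{0,\,2i-k+4\}.
$$
If $i$ is assigned to $I$, then $|a-z_I|\le2^{1-i}$ and $2^{-n}\lesssim2^{-i}$. Thus $i$ is assigned to $O(2^{n-i})$ arcs of $\HD_n$, and
$$
2^{-n}\sum_{I\in\HD_n}K(\sigma(a,z_I))\lesssim\sum_{i=0}^k2^{j(i)-i}\cdot2^{-j(i)}K\bigl(2^{j(i)-n}\bigr).
$$
The coefficients $2^{j(i)-i}$ do not depend on $n$, and
$$
\sum_{i=0}^k2^{j(i)-i}\le\sum_{i=0}^k\bigl(2^{-i}+2^{i-k+4}\bigr)\le34.
$$
Inserting this in \eqref{avg} proves $[H]\lesssim G_1(m)$.
\end{proof}

Now take $K=K_1$ and $d\mu=K_2(1-|z|^2)\,dA$. By the closed graph theorem and M\"obius invariance, $Q_{K_1}\subseteq Q_{K_2}$ is equivalent to $\calN_2(\mu)<\infty$. By Theorem~\ref{t1}, this is equivalent to $G_1(m)<\infty$. Moreover,
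$$
K_2(2^{-n-1})\lesssim m_I\lesssim K_2(2^{1-n}),\qquad I\in\HD_n.
$$

If \eqref{incl} holds, then $K_2(2^{1-n})\le\sum_jc_j2^{-j}K_1(2^{j+1-n})$ for all $n\ge0$. Lemma~\ref{lrad} then gives $G_1(m)<\infty$.

Conversely, suppose that $G_1(m)<\infty$. Lemma~\ref{lrad} provides summable $c_j$ such that, for $n\ge0$ and $2^{-n-2}<t\le2^{-n-1}$,
$$
K_2(t)\le K_2(2^{-n-1})\le\sum_jc_j2^{-j}K_1(2^{j-n})\le\sum_jc_j2^{-j}K_1(2^{j+2}t).
$$
For $t>1/2$ we have $K_2(t)\le1=K_1(2t)$. After a shift of the index, these two estimates give \eqref{incl}. \qed

\section{Proof of Theorem~\ref{t3}}\label{s5}

In this section, constants may depend on $K$. We first check that the finiteness of $B_s(m)$ does not depend on the dyadic system. Given a second system $\HD'$ and $I'\in\HD'$, let $x'_{I'}$ be the sum of the $x_I$ over the arcs $I\in\HD$ which have length $|I'|$ and meet $I'$. An arc of one system meets at most three arcs of the same length in the other. Hence $\|x'\|_{K,\tent}\le9\|x\|_{K,\tent}$. Also $x_I\le x'_{I'}$ whenever $Q_I^{\up}$ meets $Q_{I'}^{\up}$. The two gauges are therefore comparable.

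\subsection{Proof that (ii) implies (i)}

By Corollary~\ref{cincl}, each of $K$ and $K_0$ is dominated by the other in the sense of \eqref{incl}. Applying \eqref{dil} to the dyadic subarcs of each $J\in\HD$, we obtain $\|x\|_{K,\tent}\simeq\|x\|_{K_0,\tent}$. The norms of $Q_K$ and $Q_{K_0}$ are equivalent too. So \eqref{old} for $K$ follows from \eqref{old} for $K_0$, which is the theorem of \cite{HLXZ}.

\subsection{Proof that (i) implies (ii)}

For integers $l\ge0$, define
$$
\psi(l):=\sup\Bigl\{\sum_IK(2^{-l}|I|)x_I:\ \|x\|_{K,\tent}\le1\Bigr\}.
$$
This sequence is non-increasing, and $K(2^{-l})\le\psi(l)\le1$. We show that (ii) holds if $\psi(l)\to0$, and that (i) fails otherwise.

\smallskip
\noindent\emph{Case 1: $\psi(l)\to0$.}
Since $K(t)\to0$ as $t\to0$, we can fix $l\ge1$ with
$$
\psi(l)+\sum_{i=1}^l2^{-i}K(2^{i-l})\le\frac14.
$$
Given $x$, put $y_I=2^{-l}x_L$ when $I\subseteq L$ and $|I|=2^{-l}|L|$, and put $y_I=0$ when $|I|>2^{-l}$. Let $J^{(i)}$ be the $i$-th dyadic ancestor of $J$. Omitting ancestors which do not exist, we have
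$$
\sum_{I\subseteq J}K\Bigl(\frac{|I|}{|J|}\Bigr)y_I=\sum_{L\subseteq J}K\Bigl(\frac{2^{-l}|L|}{|J|}\Bigr)x_L+\sum_{i=1}^l2^{-i}K(2^{i-l})x_{J^{(i)}}\le\frac14\|x\|_{K,\tent}.
$$
Furthermore, $\sum_IK(2^{-k}|I|)y_I=\sum_LK(2^{-k-l}|L|)x_L$. It follows that $\psi(k+l)\le\psi(k)/4$ for all $k\ge0$, and so $\psi(nl)\le4^{-n}$. Define
$$
K_0(t):=c\sum_{n\ge0}2^nK(2^{-nl}t),\qquad0\le t\le1,
$$
where $c$ is chosen so that $K_0(1)=1$. The series converges uniformly, and $K_0$ inherits (P) and (D) from $K$. Since $K_0(2^{-l}t)\le K_0(t)/2$ for $t\le1$, we have $\varphi_{K_0}(s)\le2s^{1/l}$ for $s\le1$. Hence $K_0$ is regular.

From $K\lesssim K_0$ we get $Q_{K_0}\subseteq Q_K$. In the other direction,
$$
B_1\bigl(\{K_0(|I|)\}_I\bigr)\le c\sum_{n\ge0}2^n\psi(nl)<\infty.
$$
By Lemma~\ref{lrad} and monotonicity, $K_0(t)\le\sum_jc_j2^{-j}K(2^{j+1}t)$ on $(0,1]$ with summable $c_j$. Corollary~\ref{cincl} gives $Q_K\subseteq Q_{K_0}$. Thus (ii) holds.

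\smallskip
\noindent\emph{Case 2: $\inf_l\psi(l)>0$.}
By Lemma~\ref{lrad} and \eqref{chain}, there are finite $K$-sparse families $\calS_l$ such that, uniformly in $l$,
\begin{equation}\label{Sl}
\sum_{I\in\calS_l}K(2^{-l}|I|)\gtrsim1.
\end{equation}
By \eqref{tentle}, $\|\one_{\calS_l}\|_{K,\tent}\lesssim1$. Choose integers $0\le l_1<l_2<\cdots$ with
\begin{equation}\label{gap}
(\#\calS_{l_i})\,K(2^{l_i-l_{i+1}})\le2^{-i}.
\end{equation}
Fix $N\ge1$, put $n=l_N+1$, and take arcs $L_0\supset L_1\supset\dots\supset L_n$ with $L_k\in\HD_k$. The dyadic arcs
$$
J_i:=L_{n-l_i-1}\setminus L_{n-l_i},\qquad1\le i\le N,
$$
are pairwise disjoint, and $|J_i|=2^{l_i-n}$. Identify the tree $\HD$ with the tree of dyadic subarcs of $J_i$, and let $\mathcal E_i$ be the resulting copy of $\calS_{l_i}$. Put $\mathcal E=\bigcup_{i\le N}\mathcal E_i$.

We claim that $\|\one_{\mathcal E}\|_{K,\tent}\lesssim1$, uniformly in $N$. The sum for an arc $J$ contained in some $J_i$ is at most $\|\one_{\calS_{l_i}}\|_{K,\tent}$. For any other $J$ with a nonzero sum, let $i$ be the largest index with $J_i\subseteq J$. Then $\mathcal E_i$ contributes $O(1)$, because $K$ is non-decreasing. Each $\mathcal E_h$ with $h<i$ contributes at most $2^{-h}$ by \eqref{gap}, and the others contribute nothing. This proves the claim.

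Let $a=z_{L_n}$. For $I\in\mathcal E_i$, both $I$ and $L_n$ lie in the parent of $J_i$. Hence $|1-\bar az_I|\lesssim|J_i|$ and $\sigma(a,z_I)\gtrsim2^{-l_i}|I|/|J_i|$. By (D) and \eqref{Sl},
$$
M:=\sum_{I\in\mathcal E}K(\sigma(a,z_I))\gtrsim N.
$$
Put $\theta=\min\{q/2,1\}$. Let $W_N$ be the function, constant on each $Q_I^{\up}$, for which the measure $W_N\,dA$ has
$$
m_I=M^{\theta-1}K(\sigma(a,z_I))\one_{\mathcal E}(I).
$$
Theorem~\ref{t1}(ii) or (iii), with $\nu=\delta_a$, gives $\calN_q(W_N\,dA)\lesssim1$. Testing with a fixed multiple of $\one_{\mathcal E}$ gives $B_{q/2}(m)\gtrsim M^\theta\gtrsim N^\theta$.

Finally, choose $N_k$ with $N_k^\theta\ge4^k$, and let $W=\sum_{k\ge1}2^{-k}W_{N_k}$. Then $\calN_q(W\,dA)<\infty$, and in particular $W$ is integrable. The tent gauge of $W\,dA$ is $\gtrsim2^k$ for every $k$, so it is infinite for every dyadic system. Thus (i) fails.

The last assertion of the theorem follows from Remark~\ref{rincl}. \qed

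\section{A weight that encodes all finite packing problems}\label{s6}

\begin{prop}\label{univ}
There is a regular weight $K$ with the following property. For every $N$ and every family $\mathcal F$ of nonempty sets with union $\{1,\dots,N\}$, there are generations $n_1<\dots<n_N$ such that
$$
\calN_q(\mu)\simeq\max\Bigl\{\sum_{i=1}^Nb_i\xi_i:\ \xi_i\ge0,\ \sum_{i\in F}\xi_i\le1\text{ for all }F\in\mathcal F\Bigr\}
$$
whenever $q\ge2$, $m_I=b_i|I|$ on $\HD_{n_i}$, and $m_I=0$ on all other generations. The constants depend only on $q$.
\end{prop}

\begin{proof}
Enumerate the pairs $(N,\mathcal F)$. We build a set $E$ of nonnegative integers in stages, starting from $\{0\}$. At the stage of $(N,\mathcal F)$, choose powers of two $d_1<\dots<d_N$ larger than all integers used before. Then add to $E$, one at a time, the blocks
$$
t_F+\{d_i:i\in F\},\qquad F\in\mathcal F.
$$
Here the integer $t_F\ge0$ is so large that the block lies more than $d_N$ to the right of all earlier points.

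Two points of the final set $E$ whose distance lies in $[d_1,d_N]$ must belong to a single block of this stage. Also, a nonzero difference of two powers of two determines both of them. So a translate of $\{d_1,\dots,d_N\}$ which contains two points of $E$ is the translate by some $t_F$, and it meets $E$ exactly in the corresponding block. With $n_i=d_i+\max_Ft_F$, we conclude that for $\xi_i\ge0$
\begin{equation}\label{code}
\sup_{j\in\mathbb Z}\sum_i\one_E(n_i-j)\xi_i=\max_{F\in\mathcal F}\sum_{i\in F}\xi_i,
\end{equation}
and that the supremum is attained at some $j\ge0$.

Let $\kappa(n)=2^{-\operatorname{dist}(n,E)/2}$. Define $K(0)=0$ and $K(t)=2^{-n}\kappa(n)$ for $2^{-n}\le t<2^{1-n}$, $n\ge0$. Then $2^{1/2}\le K(t)/K(t/2)\le2^{3/2}$ on $(0,1]$, so $K$ is regular.

By Theorem~\ref{t1}, \eqref{chain} and Lemma~\ref{lrad}, $\calN_q(\mu)\simeq B_1(m)$. Averaging $x$ over each generation preserves $\sum_Im_Ix_I$ and does not increase $\|x\|_{K,\tent}$. We may therefore take $x_I=\xi_i$ on $\HD_{n_i}$ and $x_I=0$ elsewhere. For such $x$,
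$$
\sum_Im_Ix_I=\sum_ib_i\xi_i,\qquad\|x\|_{K,\tent}=\sup_{j\ge0}\sum_{n_i\ge j}\kappa(n_i-j)\xi_i.
$$
Since $\one_E\le\kappa\le\sum_{l\in\mathbb Z}2^{-|l|/2}\one_{E+l}$, the last quantity is comparable to \eqref{code}, with absolute constants.
\end{proof}

\end{document}
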